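\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\vec p}
\newcommand{\DD}{\mathcal{D}^{1,\vec p}(\mathbb{R}^N)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\Vert #1\right\Vert}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf Anisotropic Sobolev extremals by truncation.\\[2mm]
Extr\'emales de Sobolev anisotropiques par troncature.}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Keywords:} Anisotropic Sobolev inequalities, critical exponent, extremal functions, truncation.

\begin{abstract}
We give a short proof of the theorem of El Hamidi and Rakotoson that the best constant in the anisotropic Sobolev inequality is attained, so that
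$$-\sum_{i=1}^N\partial_i\left(|\partial_i u|^{p_i-2}\partial_i u\right)=u^{p^*-1}\quad\text{in }\R^N$$
has a nontrivial nonnegative solution. Truncation by constants produces a nonzero weak limit of a minimizing sequence, and the Sobolev inequality along with it. Truncation by one fixed function shows that this limit is a minimizer. The proof needs no concentration-compactness, no Brezis--Lieb lemma, no rearrangement and no pointwise convergence of gradients. It also removes the hypothesis $\max_i p_i<p^*$.

\begin{center}{\bf R\'esum\'e}\end{center}
Nous donnons une d\'emonstration courte du th\'eor\`eme d'El Hamidi et Rakotoson sur les fonctions extr\'emales de l'in\'egalit\'e de Sobolev anisotropique. Deux troncatures remplacent la concentration-compacit\'e, et l'hypoth\`ese $\max_i p_i<p^*$ devient superflue.
\end{abstract}

\section{Introduction.}

This note is concerned with nonnegative solutions of
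\begin{equation}\label{pb}
-\sum_{i=1}^N\partial_i\left(|\partial_i u|^{p_i-2}\partial_i u\right)=u^{p^*-1}\quad\text{in }\R^N,
\end{equation}
where $N\geq2$, $\partial_i=\partial/\partial x_i$, and the exponents are subject only to
\begin{equation}\label{hyp}
1<p_i<\infty,\qquad \sigma:=\sum_{i=1}^N\frac1{p_i}>1,\qquad p^*:=\frac{N}{\sigma-1}.
\end{equation}

When every $p_i$ equals $2$, (\ref{pb}) is the Yamabe equation of Euclidean space, whose ground states were found by Aubin \cite{Au} and Talenti \cite{Ta}. For unequal exponents the relevant Sobolev inequality is Troisi's \cite{Tr}. El Hamidi and Rakotoson \cite{ER} proved that it has extremal functions, and thereby solved (\ref{pb}), under the further assumption $p_+:=\max_ip_i<p^*$. They did so by carrying the defect measures of Lions \cite{Lions} over to the anisotropic setting. V\'etois \cite{V2} deduced from their theorem the existence of extremals for the other forms of Troisi's inequality, and Demengel and Dumas \cite{DD} allowed some exponents to equal $1$. Solutions with $p_+=p^*$ were constructed by V\'etois \cite{V1}. We know of no earlier existence result for (\ref{pb}) when $p_+>p^*$, which happens for instance for the exponents $(6/5,\,6/5,\,6)$.

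For the isotropic inequality there are several recent alternatives to Lions' proof. Dietze and Nam \cite{DN} dispense with the limiting measures. They use the concentration function, cut-offs on well-chosen annuli, a local compactness lemma and the Brezis--Lieb lemma \cite{BL}. Frank and Loss \cite{FL} use Ekeland's principle and pointwise convergence of derivatives. Mederski and Szulkin \cite{MS} start from Solimini's cocompactness theorem \cite{So}, and Sano \cite{Sa} works with radial functions. Two obstacles have to be overcome: the weak limit of a minimizing sequence may be zero, and, for exponents other than $2$, the energy does not split under weak convergence (see \cite[Section 1]{DN}).

Here each obstacle is removed by one truncation. In Lemma \ref{cube} we integrate an $L^1$ translation estimate for $(u-t)_+$ over all levels $t$. In the Main Lemma we cut the sequence along a fixed function lying strictly above its limit. The proof of existence does not involve spatial cut-offs, which is why $p_+$ plays no role. Apart from elementary integration and weak convergence in $L^p$, we use only the chain rule for positive parts and Rellich's theorem \cite[Chapter 7]{GT}. Troisi's inequality is not assumed. On the other hand, the method is confined to scalar functions and first derivatives, whereas that of \cite{DN} also covers higher orders.

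The ingredients have precedents. The plan of finding a nonzero limit and then using strict subadditivity is Lieb's \cite{L1}, as is the idea of locating a cube on which a superlevel set is large \cite{L2}. Integration over truncation levels goes back to Maz'ya \cite{Ma}, and Ledoux \cite{Le} combined it with pseudo-Poincar\'e inequalities. Lemma \ref{cube} is an anisotropic counterpart of Solimini's theorem, several proofs of which are surveyed in \cite{Ti}. Boccardo and Murat \cite{BM} truncate the difference between a sequence and its limit in order to prove pointwise convergence of gradients; we use a similar truncation to avoid that step. The scalings of Lemma \ref{scal} appear in \cite{ER}, and the homogeneous form (\ref{sob}) of the inequality appears in \cite{V2}.

We work in the space
$$\DD=\left\{u\in L^{p^*}(\R^N):\ \partial_iu\in L^{p_i}(\R^N),\ 1\leq i\leq N\right\},\qquad \Norm{u}_{1,\vp}=\sum_{i=1}^N\Norm{\partial_iu}_{p_i}.$$
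It is the completion of $C_c^\infty(\R^N)$ for this norm (see Remark \ref{dens}), so it is the space used in \cite{ER}. Integrals without a domain are over $\R^N$, $|A|$ is the Lebesgue measure of $A$, and $p_i'=p_i/(p_i-1)$. We put
$$P(u)=\sum_{i=1}^N\frac1{p_i}\int|\partial_iu|^{p_i},\qquad M(u)=\int|u|^{p^*},\qquad \theta=1-\frac1\sigma\in(0,1).$$
Note that $p^*>1$, because $\sigma<N$. If $u\in\DD$, then $u_+$ and $|u|$ belong to $\DD$, with $\partial_iu_+=\one_{\{u>0\}}\partial_iu$ and $\big|\partial_i|u|\big|=|\partial_iu|$ a.e. Likewise $(u-k)_+\in\DD$ for $k>0$, with derivatives $\one_{\{u>k\}}\partial_iu$.

\section{Existence of an extremal function}

\begin{theo}\label{main}
Assume (\ref{hyp}). Then
$$S=\inf\left\{P(u):\ u\in\DD,\ \Norm{u}_{p^*}=1\right\}$$
is positive and is attained by a nonnegative function. Moreover, there is $u\in\DD$, $u\geq0$, $u\neq0$, which satisfies (\ref{pb}) in $\mathcal D'(\R^N)$.
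\end{theo}

Two lemmas prepare the proof. The first records two changes of variables.

\begin{lem}\label{scal}
Let $\alpha_i=p^*/p_i-1$. For $u\in\DD$, $t,s>0$ and $y\in\R^N$, set
\begin{align*}
u^{t,y}(x)&=t^{-1}u\big(t^{-\alpha_1}(x_1+y_1),\dots,t^{-\alpha_N}(x_N+y_N)\big),\\
u_{(s)}(x)&=u\big(s^{-1/p_1}x_1,\dots,s^{-1/p_N}x_N\big).
\end{align*}
Then $M(u^{t,y})=M(u)$ and $\Norm{\partial_iu^{t,y}}_{p_i}=\Norm{\partial_iu}_{p_i}$ for each $i$, while
$$M(u_{(s)})=s^{\sigma}M(u),\qquad P(u_{(s)})=s^{\sigma-1}P(u).$$
\end{lem}

\begin{proof}
Since $\sum_i\alpha_i=p^*$, the two substitutions multiply $dx$ by $t^{p^*}$ and by $s^\sigma$ respectively. It remains to note that $(1+\alpha_i)p_i=p^*$.
\end{proof}

The second says that, after rescaling, a normalized function exceeds $1$ on half of a cube whose size depends only on a bound for the norm. Put $K=2(p^*-1)\max_ip_i'$.

\begin{lem}\label{cube}
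Let $u\in\DD$, $u\geq0$, $M(u)=1$. Let $h>0$ satisfy $Kh\Norm{u}_{1,\vp}<1$, and let $Q=(0,h)^N$. Then there are $t>0$ and $y\in\R^N$ such that
$$\left|\{z\in Q:\ u^{t,y}(z)>1\}\right|>\tfrac12|Q|.$$
\end{lem}

\begin{proof}
Suppose not. Fix $t>0$ and let $w=(u^{t,0}-1)_+$. The set $\{w>0\}$ has finite measure, so $w\in W^{1,1}(\R^N)$. For each $y$, our assumption says that $w(y+z)=0$ for at least half of the points $z\in Q$. Hence
$$\tfrac12\,w(y)\leq\frac1{|Q|}\int_Q|w(y+z)-w(y)|\,dz .$$
Integrate in $y$ and use $\Norm{w(\cdot+z)-w}_1\leq\sum_i|z_i|\Norm{\partial_iw}_1$. This gives $\Norm{w}_1\leq2h\sum_i\Norm{\partial_iw}_1$, which in terms of $u$ reads
$$t^{p^*-1}\int(u-t)_+\ \leq\ 2h\sum_{i=1}^Nt^{p^*/p_i'}\int_{\{u>t\}}|\partial_iu|.$$
Now integrate over $t\in(0,\infty)$ with respect to $dt/t$. By Tonelli's theorem and H\"older's inequality, and because $M(u)=1$,
$$\frac1{p^*(p^*-1)}\ \leq\ 2h\sum_{i=1}^N\frac{p_i'}{p^*}\int u^{p^*/p_i'}|\partial_iu|\ \leq\ \frac{2h}{p^*}\sum_{i=1}^Np_i'\Norm{\partial_iu}_{p_i}.$$
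Thus $1\leq Kh\Norm{u}_{1,\vp}$, a contradiction.
\end{proof}

\begin{coro}[Sobolev inequality]\label{corsob}
We have $S>0$. Every $u\in\DD$ satisfies $\Norm{u}_{p^*}\leq2K\Norm{u}_{1,\vp}$ and
\begin{equation}\label{sob}
S\,M(u)^\theta\leq P(u).
\end{equation}
\end{coro}

\begin{proof}
Let $M(u)=1$. The set $\{|u|^{t,y}>1\}$ always has measure at most $1$, so the conclusion of Lemma \ref{cube} fails for $|u|$ and $h=2$. Therefore $2K\Norm{u}_{1,\vp}\geq1$. This gives the first inequality by homogeneity. It also gives $S>0$, since $\Norm{\partial_iu}_{p_i}\geq1/(2NK)$ for some $i$.

For arbitrary $u\neq0$, take $s=M(u)^{-1/\sigma}$. Then $M(u_{(s)})=1$, so $S\leq P(u_{(s)})=M(u)^{-\theta}P(u)$.
\end{proof}

Now let $(u_n)$ be a minimizing sequence for $S$. Passing to $|u_n|$, we may suppose $u_n\geq0$. The norms $\Norm{u_n}_{1,\vp}$ are bounded, so Lemma \ref{cube} applies to all the $u_n$ with the same cube $Q$. It yields a minimizing sequence $v_n=u_n^{t_n,y_n}\geq0$ with $\int_Qv_n\geq|Q|/2$. This sequence is bounded in $W^{1,1}$ of every ball. By Rellich's theorem, the reflexivity of $L^{p_i}$ and Fatou's lemma, there is $v\in\DD$, $v\geq0$, such that along a subsequence
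\begin{itemize}
\item $v_n\to v$ in $L^1_{\rm loc}(\R^N)$ and almost everywhere,
\item $\partial_iv_n\rightharpoonup\partial_iv$ weakly in $L^{p_i}(\R^N)$ for each $i$,
\item $m:=M(v)\leq1$.
\end{itemize}
Since $\int_Qv\geq|Q|/2$, we also have $m>0$.

\begin{mainlem}
$M(v)=1$ and $P(v)=S$.
\end{mainlem}

\begin{proof}
Let $\phi=v+e^{-|x|^2}\in\DD$, and split $\R^N$ into
$$A_n=\{v_n>\phi\},\qquad B_n=\{v_n\leq\phi\}.$$
Since $v_n\to v<\phi$ a.e., we have $\one_{A_n}\to0$ a.e. By dominated convergence,
\begin{equation}\label{small}
\Norm{\one_{A_n}f}_r\to0\qquad\text{for every fixed }f\in L^r(\R^N),\ 1\leq r<\infty.
\end{equation}

\emph{On $B_n$.} The functions $\one_{B_n}v_n$ tend to $v$ a.e.\ and are dominated by $\phi$, so $\int_{B_n}v_n^{p^*}\to m$. For $g\in L^{p_i'}(\R^N)$, (\ref{small}) gives $\one_{B_n}g\to g$ strongly, and therefore $\one_{B_n}\partial_iv_n\rightharpoonup\partial_iv$ weakly in $L^{p_i}(\R^N)$. By weak lower semicontinuity of the norms,
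\begin{equation}\label{onB}
\liminf_n\sum_{i=1}^N\frac1{p_i}\int_{B_n}|\partial_iv_n|^{p_i}\geq P(v).
\end{equation}

\emph{On $A_n$.} The function $r_n=(v_n-\phi)_+\in\DD$ satisfies
$$r_n=\one_{A_n}v_n-\one_{A_n}\phi,\qquad\partial_ir_n=\one_{A_n}\partial_iv_n-\one_{A_n}\partial_i\phi.$$
In $L^{p^*}$ and $L^{p_i}$ respectively, the terms in $v_n$ are bounded and the terms in $\phi$ tend to $0$, by (\ref{small}). Hence $M(r_n)=\int_{A_n}v_n^{p^*}+o(1)\to1-m$, and by (\ref{sob})
\begin{equation}\label{onA}
\sum_{i=1}^N\frac1{p_i}\int_{A_n}|\partial_iv_n|^{p_i}=P(r_n)+o(1)\geq S(1-m)^\theta+o(1).
\end{equation}

Adding (\ref{onB}) and (\ref{onA}), and applying (\ref{sob}) to $v$, we obtain
$$S\ \geq\ P(v)+S(1-m)^\theta\ \geq\ S\left(m^\theta+(1-m)^\theta\right).$$
As $\theta<1$, the last bracket exceeds $1$ when $0<m<1$. Since $S>0$ and $m>0$, we must have $m=1$, and then $P(v)=S$.
\end{proof}

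\begin{proof}[End of the proof of Theorem \ref{main}]
The function $v$ attains $S$. For $\varphi\in\DD$, the map $\tau\mapsto P(v+\tau\varphi)-S\,M(v+\tau\varphi)^\theta$ is nonnegative by (\ref{sob}) and vanishes at $0$. It is differentiable there, since all the exponents $p_i$ and $p^*$ exceed $1$ and $M(v)=1$. Its derivative at $0$ is therefore zero:
$$\sum_{i=1}^N\int|\partial_iv|^{p_i-2}\partial_iv\,\partial_i\varphi=\lambda\int v^{p^*-1}\varphi,\qquad\lambda=\theta p^*S>0.$$
The dilation $v\mapsto v_{(\lambda)}$ multiplies each term $\partial_i(|\partial_iv|^{p_i-2}\partial_iv)$ by $\lambda^{-1}$. Thus $u=v_{(\lambda)}$ is a nonnegative nontrivial solution of (\ref{pb}).
\end{proof}

\begin{remark}[The space]\label{dens}
Let $0\leq u\in\DD$. By dominated convergence, the functions $\min\{(u-1/k)_+,k\}$ tend to $u$ in the complete norm $\Norm{\cdot}_{p^*}+\Norm{\cdot}_{1,\vp}$. Each is bounded and vanishes off a set of finite measure, so it lies in every $L^{p_i}$. The usual cut-off and mollification then approximate it by functions in $C_c^\infty(\R^N)$. Writing $u=u_+-(-u)_+$ in general, we see that $C_c^\infty(\R^N)$ is dense. By Corollary \ref{corsob} the norm above is equivalent to $\Norm{\cdot}_{1,\vp}$, so $\DD$ is the completion described in the Introduction.
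\end{remark}

\begin{remark}[Compactness]
Every minimizing sequence $(u_n)$, of any sign, is relatively compact up to the maps $u\mapsto u^{t,y}$. Indeed, choose $t_n,y_n$ for $|u_n|$ as above. A subsequence of $f_n=u_n^{t_n,y_n}$ converges a.e., with weakly convergent derivatives, to some $f$ with $|f|=v$. Thus $P(f)=S=\lim P(f_n)$. Each term of $P$ is weakly lower semicontinuous, so $\Norm{\partial_if_n}_{p_i}\to\Norm{\partial_if}_{p_i}$ for every $i$. Uniform convexity of $L^{p_i}$ gives $f_n\to f$ in $\DD$.
\end{remark}

\begin{remark}[Multiplicity]
By Remark \ref{dens}, the nonnegative solutions of (\ref{pb}) in $\DD$ are the nonnegative critical points of $P-M/p^*$. This functional is invariant under the linear bijections $u\mapsto u^{t,y}$. As in \cite{ER}, one nontrivial solution therefore generates infinitely many.
\end{remark}

\section{Further properties of the solutions}

The bounds proved in \cite[Section 3]{ER} for $p_+<p^*$ also hold throughout the range (\ref{hyp}). They follow from (\ref{sob}) and De Giorgi's iteration. The argument for the lower bound is the one in \cite[Section 3]{V2}.

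\begin{prop}
Let $u\in\DD$ be a nonnegative nontrivial solution of (\ref{pb}). Then $\Norm{u}_{p^*}\geq S^{\sigma/p^*}$, and $u\in L^q(\R^N)$ for $p^*\leq q\leq\infty$.
\end{prop}

\begin{proof}
For $k\geq0$, Remark \ref{dens} allows $w=(u-k)_+$ as a test function. Together with (\ref{sob}), this gives
\begin{equation}\label{test}
S\,M(w)^\theta\leq\sum_{i=1}^N\int|\partial_iw|^{p_i}=\int u^{p^*-1}w.
\end{equation}
Taking $k=0$ we get $M(u)^{1/\sigma}\geq S$, which is the first claim.

Now let $k>0$, $k_j=(2-2^{-j})k$ and $Y_j=M\big((u-k_j)_+\big)$. On $\{u>k_{j+1}\}$ we have $u\leq2^{j+2}(u-k_j)$, so (\ref{test}) at the level $k_{j+1}$ yields $S\,Y_{j+1}^\theta\leq2^{(j+2)(p^*-1)}Y_j$. In other words,
$$Y_{j+1}\leq Cb^jY_j^{1+\varepsilon},\qquad\varepsilon=\frac1\theta-1>0,\quad b=2^{(p^*-1)/\theta}>1,\quad C=b^2S^{-1/\theta}.$$
Choose $k$ so large that $CY_0^\varepsilon\leq b^{-1/\varepsilon}$. By induction $Y_j\leq b^{-j/\varepsilon}Y_0\to0$, so $u\leq2k$ a.e. The remaining values of $q$ follow by interpolation.
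\end{proof}

\end{document}
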